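# Noncolliding meanders as matrix eigenvalues: a proof by reversibility and counting degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katori and Tanemura proved that noncolliding generalized meanders are the eigenvalue processes of certain matrices whose real parts are Brownian motions and whose imaginary parts are Brownian bridges. We give a short proof that treats all cases at once. It uses no stochastic calculus, differential equation, Schur expansion, Selberg integral or Harish-Chandra formula. The key point is that, after a dilation, the matrix transition operator and the determinantal one differ by a symmetric operator that lowers the degree of polynomials. Such an operator is zero.

## 1. The theorem

Fix $N\ge1$ and $T>0$. Put
$$W=\{x\in\mathbb R^N:0<x_1<\dots<x_N\},\qquad h(x)=\prod_{i<j}(x_j^2-x_i^2),\qquad \Pi(x)=x_1\cdots x_N .$$
The sign $\propto$ means equality up to a positive factor independent of the space variables.

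### The particles

The Bessel transition density of index $\nu$ is $g_t(u,v)=t^{-1}u^{-\nu}v^{\nu+1}e^{-(u^2+v^2)/2t}I_\nu(uv/t)$. Equivalently,
$$g_t(u,v)=v^{2\nu+1}e^{-(u^2+v^2)/2t}\varphi_t(uv),\qquad 
\varphi_t(z)=\sum_{n\ge0}\frac{z^{2n}}{2^{2n+\nu}\,t^{2n+\nu+1}\,n!\,\Gamma(n+\nu+1)}. \tag{1}$$
Let
$$f_t(x,y)=\det[g_t(x_i,y_j)]_{i,j\le N},\qquad \mathcal N_t(x)=\int_W f_t(x,y)\,\Pi(y)^{-\kappa}dy,\qquad \mathcal N_0=\Pi^{-\kappa}.$$

The *noncolliding generalized meander* $X^{(\nu,\kappa)}$ started at $0$ is the diffusion on $[0,T]$ defined as follows [1, §V.A]. Its transition density is $f_{t-s}(x,y)\,\mathcal N_{T-t}(y)/\mathcal N_{T-s}(x)$. Its density at time $t$ is proportional to $h(y)\Pi(y)^{2\nu+1}e^{-|y|^2/2t}\mathcal N_{T-t}(y)$.

The factors $\mathcal N$ telescope. So the joint density at times $0<t_1<\dots<t_m=T$ is proportional to
$$\Lambda(x^1,\dots,x^m)\,\Pi(x^m)^{-\kappa}, \tag{2}$$
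where $x^1,\dots,x^m\in W$ and
$$\Lambda(x^1,\dots,x^m)=h(x^1)\,\Pi(x^1)^{2\nu+1}e^{-|x^1|^2/2t_1}\prod_{\ell=2}^m f_{t_\ell-t_{\ell-1}}(x^{\ell-1},x^\ell).$$

### The matrices

Let $E$ be one of the following real vector spaces of Hermitian matrices.

- **Case L.** Here $\nu\in\{0,1,2,\dots\}$ and $\kappa=\nu+1$. The matrices are $\begin{pmatrix}0&M\\M^*&0\end{pmatrix}$, with $M$ complex of size $(N+\nu)\times N$.
- **Case C.** Here $(\nu,\kappa)=(\tfrac12,1)$. The matrices are $\begin{pmatrix}H&S\\S^*&-H^{\mathsf T}\end{pmatrix}$, with $N\times N$ complex blocks $H=H^*$ and $S=S^{\mathsf T}$.
- **Case D.** Here $(\nu,\kappa)=(-\tfrac12,0)$. The matrices are as in case C, but with $S=-S^{\mathsf T}$.

Give $E$ the Euclidean norm $|A|^2=\frac12\operatorname{Tr}A^2$. Let $r(A)$ list the $N$ largest eigenvalues of $A$ in increasing order. In case L these are the singular values of $M$.

Let $B$ be standard Brownian motion in $E$ started at $0$, and put
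$$Z(t)=B(t)-\mathrm i\,\frac tT\operatorname{Im}B(T),\qquad 0\le t\le T.$$
Real and imaginary parts are taken entrywise. Thus $\operatorname{Re}Z$ is a Brownian motion and $\operatorname{Im}Z$ is an independent Brownian bridge from $0$ to $0$.

These are the processes of [1, §V.B]. In case L, the block $M$ of $Z$ is their $M_T$. In cases C and D, exchanging the two tensor factors turns their $\Xi^{\rm C}_T$ and $\Xi^{\rm D}_T$ into $Z$. In their notation, $H=s^3+\mathrm ia_T^0$, while $S=s^1-\mathrm is_T^2$ in case C and $S=a^2+\mathrm ia_T^1$ in case D.

**Theorem 1** (Katori–Tanemura [1, Theorem 9]). *In each of the cases L, C and D, the process $(r(Z(t)))_{0\le t\le T}$ has the same law as $X^{(\nu,\kappa)}$ started at $0$.*

## 2. Earlier proofs, and what is new

The main difficulty is to show that $r(B)$ has transition density $h(y)f_t(x,y)/h(x)$. I know of two earlier routes to the theorem.

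**Stochastic calculus.** The proof in [1] follows [2] and has four stages.

1. Bru's matrix Itô calculus [3] gives a stochastic differential equation with singular drift for $r(B)$.
2. Its solution is identified with the Doob transform above. This is due to König and O'Connell [4] in case L; for Weyl chambers see Grabiner [5].
3. A Schur function expansion and a Selberg integral give the start from $0$ and a generalized Imhof relation.
4. Polar coordinates and a bridge decomposition pass from $B$ to $Z$.

**Group integrals.** One can instead integrate out the angular variables with the formulas of Harish-Chandra [6] and Itzykson–Zuber [7], or their rectangular analogue [8]. See, for example, [9, §VII]. These formulas are equivalent to the transition density, as (7) below shows, so the difficulty moves into their proofs. Those use invariant differential operators, the heat equation, characters, localization or induction on the rank [10], or Segal–Bargmann spaces [11].

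The shortest such proof I know that covers all three cases uses the heat equation. It starts from the polar Jacobian, derives the radial Laplacian, conjugates it by $h$, and applies a uniqueness theorem for the resulting parabolic equation.

**What is new.** The contribution here is the proof of the transition density, Lemma 3. It passes from the polar Jacobian to the transition density by a symmetry check and a degree count. No generator is computed, and the walls of $W$ need no analysis. We do not even need to know in advance that $h$ is harmonic or that $f_t\ge0$.

The polar Jacobian, which both routes above also use, is proved in the Appendix. The proof of Theorem 1 therefore imports no result on random matrices. The limit at $0$ and the group integrals follow as corollaries in §4.

**Credit.** The bridge step in §3.3 is that of [1, 2]. The principle that reversibility and leading coefficients determine an operator on polynomials belongs to the theory of Lancaster distributions; see [12] and [13, Lemma 3.2]. Bakry and Zribi [14] relate Doob transforms to orthogonal polynomials by computing generators. I have not seen the principle used to identify an eigenvalue process with a determinantal kernel.

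## 3. Proof of Theorem 1

### 3.1 Polar coordinates

We define matrices $D_x\in E$ for $x\in\mathbb R^N$, and a compact group $G$.

- In case L, $D_x$ has $M_{ii}=x_i$ and all other entries of $M$ zero. The group $G$ is the block diagonal group $U(N+\nu)\times U(N)$.
- In cases C and D, $D_x=\operatorname{diag}(x,-x)$. Put $\Omega=\begin{pmatrix}0&I\\ \varepsilon I&0\end{pmatrix}$, with $\varepsilon=-1$ in case C and $\varepsilon=1$ in case D. Then $E$ consists of the Hermitian $A$ with $A^{\mathsf T}\Omega+\Omega A=0$. The group $G$ consists of the unitary $U$ with $U^{\mathsf T}\Omega U=\Omega$.

Conjugation by $G$ acts on $E$ by isometries. It preserves $r$ and the law of $B$. Let $F\subset E$ be the subspace of real matrices.

**Fact 2** (classical; proved in the Appendix).

1. *Every $A\in E$ is $G$-conjugate to $D_{r(A)}$.*
2. *The images under $r$ of the Lebesgue measures on $E$ and $F$ are carried by $W$, with densities proportional to*
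$$J_E=h^2\,\Pi^{2\nu+1}\qquad\text{and}\qquad J_F=h\,\Pi^{2\nu+1-\kappa}.$$

By part 1, the law of $r(A+B(t))$ depends on $A$ only through $r(A)$. Also
$$\sum_i r_i(A)^{2j}=\tfrac12\operatorname{Tr}A^{2j}\qquad(j\ge1). \tag{3}$$

### 3.2 The transition density

**Lemma 3.** *For $x\in W$ and $t>0$, the vector $r(D_x+B(t))$ has density*
$$k_t(x,y)=\frac{h(y)}{h(x)}\,f_t(x,y),\qquad y\in W.$$

*Proof.* Fix $t$. Let $\mathcal P$ be the space of real symmetric polynomials in $x_1^2,\dots,x_N^2$. For $p\in\mathcal P$ put
$$Pp(x)=\mathbb E\,p\big(r(D_x+B(t))\big),\qquad Kp(x)=\int_Wk_t(x,y)\,p(y)\,dy .$$

**Step 1. Both $Pp$ and $Kp$ lie in $\mathcal P$ and equal $p$ plus terms of lower degree.**

Power sums generate the symmetric polynomials. So by (3), $p\circ r$ is a polynomial on $E$ of the same degree as $p$. Translating a polynomial changes only its terms of lower degree, and $p(r(D_x))=p(x)$. Hence $Pp$ is a polynomial on $\mathbb R^N$ equal to $p$ plus lower terms. It depends only on $r(D_x)$, so it is invariant under permutations and sign changes of the $x_i$. Thus $Pp\in\mathcal P$.

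For $K$, integrate (1) term by term:
$$\int_0^\infty g_t(u,v)\,v^{2j}\,dv=(2t)^j\sum_{n\ge0}e^{-\lambda}\frac{\lambda^n}{n!}\,(n+\nu+1)\cdots(n+\nu+j),\qquad\lambda=\frac{u^2}{2t}. \tag{4}$$
The $j$-th moment of a Poisson law is a monic polynomial of degree $j$ in its mean. So (4) is a monic polynomial of degree $j$ in $u^2$.

Since $hp$ is antisymmetric, expanding the determinant $f_t$ gives
$$h(x)\,Kp(x)=\int_{(0,\infty)^N}h(y)\,p(y)\prod_i g_t(x_i,y_i)\,dy .$$
By (4), the right side is an antisymmetric polynomial in the $x_i^2$, equal to $hp$ plus lower terms. Every antisymmetric polynomial in the $x_i^2$ is $h$ times an element of $\mathcal P$. Dividing by $h$ proves the claim.

**Step 2. Reversibility.**

Let $a=1/\sqrt2$, and let $\mu$ be the law of $r(B(2t))$. By Fact 2, $\mu(dx)\propto J_E(x)e^{-|x|^2/4t}dx$. We claim that
$$\int q(x)\,Pp(ax)\,\mu(dx)\qquad\text{and}\qquad\int q(x)\,Kp(ax)\,\mu(dx) \tag{5}$$
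are both symmetric in $p,q\in\mathcal P$.

Let $\xi$ be a copy of $B(2t)$ independent of $B$, and put $\eta=a\xi+B(t)$. The first integral is $\mathbb E[q(r(\xi))\,p(r(\eta))]$. The jointly Gaussian vectors $\xi$ and $\eta$ both have covariance $2t\,\mathrm{Id}$, and their cross-covariance is $2at\,\mathrm{Id}$. So $(\xi,\eta)$ and $(\eta,\xi)$ have the same law.

For the second integral, (1) gives
$$J_E(x)\,e^{-|x|^2/4t}\,k_t(ax,y)\ \propto\ h(x)h(y)\,\big(\Pi(x)\Pi(y)\big)^{2\nu+1}e^{-(|x|^2+|y|^2)/2t}\det[\varphi_t(ax_iy_j)].$$
This is symmetric in $x$ and $y$. Fubini's theorem applies, by (4), to each of the $N!$ terms of the determinant.

**Step 3. $P=K$ on $\mathcal P$.**

Put $Rp(x)=(Pp-Kp)(ax)$. By Step 1, $R$ maps $\mathcal P$ into itself, kills constants and strictly lowers degrees. By Step 2, $R$ is symmetric for the inner product of $L^2(\mu)$.

Suppose $R$ kills all elements of $\mathcal P$ of degree less than $\deg p$. Then $R(Rp)=0$, so
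$$\langle Rp,Rp\rangle_\mu=\langle p,R(Rp)\rangle_\mu=0 .$$
Since $\mu$ has a density, the polynomial $Rp$ is zero. By induction on the degree, $R=0$.

**Step 4. The moments determine the law.**

Fix $x\in W$. Let $\sigma$ be the law of $r(D_x+B(t))$ minus $k_t(x,y)\,dy$. This is a signed measure on $\overline W$, and it annihilates $\mathcal P$ by Step 3. Since $|r(A)|=|A|$ and $\varphi_t$ grows at most exponentially, $|\sigma|$ integrates $e^{c|y|}$ for every $c$.

Average $\sigma$ over all permutations and sign changes of the coordinates, obtaining a signed measure $\bar\sigma$ on $\mathbb R^N$. The corresponding average of any polynomial lies in $\mathcal P$, so all moments of $\bar\sigma$ vanish. Its Fourier transform is entire, and is therefore zero. Thus $\bar\sigma=0$. Sorting the absolute values of the coordinates maps $\bar\sigma$ to $\sigma$, so $\sigma=0$. ∎

### 3.3 Changing the endpoint

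Let $0<t_1<\dots<t_m=T$. By Fact 2, $r(B(t_1))$ has density proportional to $J_E(x)e^{-|x|^2/2t_1}$. Apply Lemma 3 to the successive independent increments of $B$. The ratios $h(y)/h(x)$ telescope, so $(r(B(t_\ell)))_{\ell\le m}$ has density proportional to
$$\Lambda(x^1,\dots,x^m)\,h(x^m). \tag{6}$$

The bridge $b(t)=B(t)-\frac tTB(T)$ is independent of $B(T)$ and has a $G$-invariant law. Moreover
$$B(t)=b(t)+\tfrac tT\,B(T),\qquad Z(t)=b(t)+\tfrac tT\operatorname{Re}B(T).$$
By Fact 2, the law of the process $r(b(t)+\frac tTA)$ depends on $A\in E$ only through its final value $r(A)$. Hence $r(B)$ and $r(Z)$ have the same conditional law given their values at time $T$.

The vectors $B(T)$ and $\operatorname{Re}B(T)$ are isotropic Gaussians of variance $T$ in $E$ and $F$ respectively. By Fact 2, the density of $r(Z(T))$ with respect to the law of $r(B(T))$ is therefore proportional to
$$J_F/J_E=h^{-1}\,\Pi^{-\kappa}.$$
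Multiplying (6) by this function of $x^m$ gives (2).

Proportional probability densities are equal. So $r(Z)$ and $X^{(\nu,\kappa)}$ have the same finite-dimensional distributions. Both have continuous paths, and Theorem 1 follows. ∎

## 4. Consequences

This section is not needed for Theorem 1. It recovers the companion results of [1].

### 4.1 The group integrals

Let $dU$ be the Haar probability measure on $G$. Write the density of $r(B(t))$ as
$$\rho_t(y)=C_\nu^{-1}\,t^{-N(N+\nu)}J_E(y)\,e^{-|y|^2/2t}.$$
The law of $D_x+B(t)$ has density $A\mapsto e^{\langle D_x,A\rangle/t-|x|^2/2t}$ with respect to that of $B(t)$. Given $r(B(t))=y$, the matrix $B(t)$ is uniform on the orbit of $D_y$. So Lemma 3 says that
$$\frac{k_t(x,y)}{\rho_t(y)}=e^{-|x|^2/2t}\int_Ge^{\langle D_x,\,UD_yU^*\rangle/t}\,dU. \tag{7}$$
By continuity this holds for all $x,y\in W$. Rearranging,
$$\int_Ge^{-|D_x-UD_yU^*|^2/2t}\,dU=\frac{C_\nu\,t^{N(N+\nu)}\,f_t(x,y)}{h(x)\,h(y)\,\Pi(y)^{2\nu+1}} . \tag{8}$$

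To find the constant, take $t=1$ and scale $x$ and $y$ to $0$. By the Cauchy–Binet formula, $\det[\varphi_1(x_iy_j)]/(h(x)h(y))$ tends to the product of the coefficients with $n<N$ in the series for $\varphi_1$. Hence
$$C_\nu=\prod_{n=0}^{N-1}2^{2n+\nu}\,n!\,\Gamma(n+\nu+1).$$

With $t=\sigma^2$, (8) gives all three formulas of [1, Corollary 12]. In part (i) there, the exponent of $\sigma$ should read $2N(N+\nu-1)$.

### 4.2 The start from the origin is a limit

The meander started at $x\in W$ has joint density proportional to (2) multiplied by $k_{t_1}(x,x^1)/\rho_{t_1}(x^1)$. By (7), this factor tends to $1$ as $x\to0$ and is at most $e^{|x||x^1|/t_1}$. By Theorem 1, $|x^1|$ has the law of $|Z(t_1)|$ under the normalized density (2), so it has Gaussian tails.

By dominated convergence, the normalized joint densities converge as $x\to0$, pointwise and in $L^1$, to those of $r(Z)$. So Theorem 1 also holds if the start from $0$ is defined as this limit.

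### 4.3 Ordinary Hermitian matrices

There is a fourth case, **case A**. Let $E$ be the space of all $N\times N$ Hermitian matrices, with $|A|^2=\operatorname{Tr}A^2$. Take $G=U(N)$ and $D_x=\operatorname{diag}(x)$, and let $r$ list all the eigenvalues. Put
$$W=\{x_1<\dots<x_N\},\qquad h(x)=\prod_{i<j}(x_j-x_i),\qquad \Pi=1,\qquad g_t(u,v)=\frac{e^{-(u-v)^2/2t}}{\sqrt{2\pi t}}.$$
Fact 2 becomes the spectral theorem together with the classical Jacobians $J_E=h^2$ and $J_F=h$ [16, Ch. 3].

The kernel $g_t$ is $e^{-(u^2+v^2)/2t}$ times an exponential function of $uv$, and its $j$-th moment is monic of degree $j$ in $u$. So §3 applies with $\mathcal P$ the symmetric polynomials in the $x_i$, with $\mathbb R$ in place of $(0,\infty)$, and without sign changes. It gives the GUE-to-GOE theorem of [2]. Formula (7) holds unchanged, and (8) holds with a different constant prefactor.

### 4.4 Banana topology

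Take $N=2n$ in any of the four cases. For $y$ in the $n$-particle chamber $W_n$, let $f^{\rm b}_t(x,y)$ be the $2n\times2n$ determinant whose $j$-th pair of columns is
$$\big(g_t(x_i,y_j),\ \partial_{y_j}g_t(x_i,y_j)\big)_{i\le 2n}.$$
In case A, column operations turn this into the determinant used in [1].

The *banana process* of [1, §V.D], started at $0$ and with $\kappa=0$, has joint density at times $0<t_1<\dots<t_m<T$ proportional to
$$\Lambda(x^1,\dots,x^m)\int_{W_n}f^{\rm b}_{T-t_m}(x^m,y)\,dy. \tag{9}$$
Put $J^{\rm b}(y)=h(y)^4\,\Pi(y)^{4\nu+3}$, which means $h(y)^4$ in case A.

**Proposition 4.** *Let $Y$ be a random element of $E$, independent of the bridge $b$. Suppose $r(Y)=(y_1,y_1,\dots,y_n,y_n)$, where $y$ has density proportional to $J^{\rm b}(y)e^{-|y|^2/T}$ on $W_n$. Then $r(b(t)+\frac tTY)$ is the banana process.*

*Proof.* Put $s=T-t_m$. On $[0,t_m]$, the bridge from $0$ to $A$ has density proportional to
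$$\exp\!\big(|A|^2/2T-|A-B(t_m)|^2/2s\big)$$
with respect to $B$. To compute the law of its image under $r$, we may average $A$ over its orbit.

Write $x=r(B(t_m))$, and let the second argument in (8) tend to $(y_1,y_1,\dots,y_n,y_n)$. The orbit average of $e^{-|A-B(t_m)|^2/2s}$ is then seen to be proportional to
$$\frac{f^{\rm b}_s(x,y)}{h(x)\,J^{\rm b}(y)}.$$
Since $|A|^2=2|y|^2$, integrating over the law of $y$ leaves the weight $h(x)^{-1}\int_{W_n} f_s^{\rm b}(x,y)\,dy$. The derivation of (6) is valid for any $t_m$, and multiplying (6) by this weight gives (9). Continuity of paths includes the time $T$. ∎

In cases A, L and D, the density of $y$ is that of the GSE, the chiral GSE and class DIII, as listed in [1, §V.D].

In case A, let $Y$ be a self-dual Hermitian matrix with density proportional to $e^{-\operatorname{Tr}Y^2/2T}$. Its eigenvalues are doubled, with density proportional to $h(y)^4e^{-|y|^2/T}$ [16, Ch. 3]. The process $b(t)+\frac tTY$ is then $2^{-1/2}\,\Xi_T^{\rm b}(t)$ in the notation of [1], and we obtain [1, Theorem 15]. The factor $2^{-1/2}$ is omitted there but is needed, because the diagonal entries of $\Xi^{\rm b}_T$ have quadratic variation $2t$.

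## Appendix. Proof of Fact 2

This is the standard polar coordinate computation; compare [15, Ch. I, §5]. The maximization argument below is usually credited to G. A. Hunt.

Either let $(V,G_V,\beta)=(E,G,2)$, or let $V=F$, $\beta=1$ and $G_V$ be the group of real matrices in $G$. Let $\mathfrak g$ be the Lie algebra of $G_V$, and put $\mathfrak a=\{D_y:y\in\mathbb R^N\}$. The definitions give $[V,V]\subset\mathfrak g$ and $[\mathfrak g,V]\subset V$.

Use the inner product $\frac12\operatorname{Re}\operatorname{Tr}X^*Y$ on all matrices. Taking the commutator with a Hermitian matrix is then a self-adjoint operation. Fix $x\in W$ and put $LX=[X,D_x]$.

**The spectrum of $L^2$ on $V$.** We have $L^2A=D_x^2A-2D_xAD_x+AD_x^2$.

- In cases C and D, $L^2$ multiplies $H_{ij}$ by $(x_i-x_j)^2$ and $S_{ij}$ by $(x_i+x_j)^2$.
- In case L, it multiplies $M_{ij}\pm\overline{M_{ji}}$ by $(x_i\mp x_j)^2$ for $i\le j\le N$, and $M_{ij}$ by $x_j^2$ for $i>N$.

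So the kernel of $L$ on $V$ is $\mathfrak a$. Let $\mathfrak a^\perp$ be its orthogonal complement in $V$. Counting real dimensions gives
$$\det\big(L^2|_{\mathfrak a^\perp}\big)^{1/2}\ \propto\ h(x)^\beta\,\Pi(x)^\gamma, \tag{10}$$
where $\gamma=\beta\nu+\beta-1$ in case L, $\gamma=\beta$ in case C, and $\gamma=0$ in case D. In every case the right side is $J_V(x)$.

**Part 1.** Given $A\in V$, choose $A'$ in its compact $G_V$-orbit to maximize $\langle A',D_x\rangle$. For every $\zeta\in\mathfrak g$,
$$0=\langle[\zeta,A'],D_x\rangle=\langle\zeta,[D_x,A']\rangle .$$
Taking $\zeta=[D_x,A']$ shows that $LA'=0$. Hence $A'=D_y$ for some $y$.

The group $G_V$ can permute the $y_i$ and change their signs. Permutations act simultaneously on the two blocks. To change the sign of $y_i$, negate column $i$ of $M$ in case L, and use $e_i\mapsto e_{N+i}$, $e_{N+i}\mapsto\varepsilon e_i$ in cases C and D. So we may take $y\in\overline W$, and then $y=r(A)$.

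**Part 2.** The matrices $D_x$ with $x\in W$ are polynomials in one another. They therefore have a common stabilizer $G_0\subset G_V$. By part 1, the map $(U,x)\mapsto UD_xU^*$ is a smooth bijection from $G_V/G_0\times W$ onto $V\cap r^{-1}(W)$. The rest of $V$ is a null set, since by (3) it is the zero set of the nonzero polynomial $(h\Pi)^2\circ r$.

The group acts by isometries, so the Jacobian, taken with respect to the invariant volume on $G_V/G_0$, does not depend on $U$. At $U=I$ the differential is
$$(\zeta,v)\mapsto L\zeta+D_v,$$
where $\zeta\in\mathfrak g$ is orthogonal to $\mathfrak g\cap\ker L$. The map $L:\mathfrak g\to V$ has adjoint $L:V\to\mathfrak g$. So its range is $\mathfrak a^\perp$, and the product of its nonzero singular values is the left side of (10). The Jacobian is thus proportional to $J_V(x)$. Integrating over the compact space $G_V/G_0$ finishes the proof. ∎
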